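# The low Mach number limit of non-isentropic viscous flow with ill-prepared data in bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that weak solutions of the compressible Navier–Stokes equations with transported entropy converge strongly to the inhomogeneous incompressible Navier–Stokes equations in a bounded no-slip domain. Both the entropy variations and the initial sound waves may be arbitrarily large. The result holds for every smooth initial density in convex domains with an edge, and for generic initial density in every smooth domain. It is global in time in two dimensions. In three dimensions it holds as long as the limit system has a strong solution.

## 1. The problem and previous results

Let $\Omega\subset\mathbb R^N$ be bounded, with $N=2,3$, and let $\gamma>N/2$, $\mu>0$, $\eta\ge0$. A viscous gas with transported entropy and Mach number $\varepsilon$ obeys

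$$
\begin{gathered}
\partial_tZ+\operatorname{div}(Zu)=0,\qquad \partial_ta+u\cdot\nabla a=0,\qquad \rho=aZ,\\
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\frac{\nabla Z^\gamma}{\gamma\varepsilon^2}=\mu\Delta u+\eta\nabla\operatorname{div}u,\qquad u|_{\partial\Omega}=0 .
\end{gathered}\tag{1}
$$

Here $1/a$ is the potential temperature, a function of the entropy. The expected limit as $\varepsilon\to0$ is

$$
\begin{gathered}
\partial_t\rho+v\cdot\nabla\rho=0,\qquad \operatorname{div}v=0,\qquad v|_{\partial\Omega}=0,\\
\partial_t(\rho v)+\operatorname{div}(\rho v\otimes v)+\nabla\Pi=\mu\Delta v .
\end{gathered}\tag{2}
$$

Data are *ill-prepared* if they carry sound waves with energy of order one. When $a$ is not nearly constant, these waves are governed by the operator $\operatorname{div}(a^{-1}\nabla\,\cdot)$, which depends on time and on the solution. In a bounded domain they cannot escape. Identifying the limit in this situation has been a well-known problem since the work of Métivier–Schochet [MS1, MS2] and Bresch–Desjardins–Grenier–Lin [BDGL]. Their analysis of the periodic case shows that trapped waves can add a force to the limit equation, and that eigenvalue crossings obstruct averaging.

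The best previous results fall into three groups.

* **Ill-prepared data with a time-independent acoustic operator.** This covers isentropic flow [LM, DGLM], small temperature variations [FN], and the anelastic limit (see [OW] for recent work).
* **Large entropy variations and ill-prepared data, in unbounded domains.** Here the waves disperse [MS1, A1, A2]. Sun [Su] proves uniform estimates for heat-conducting flow with slip boundaries. He identifies the limit in exterior domains and points out the obstruction in bounded ones.
* **Large entropy variations in bounded domains, with well-prepared data.** See Jiang–Ou [JO] without heat conduction and Gu–Jiang–Ju–Ou [GJJO] with it. Lebot [Le] derives (2) from weak solutions of a two-fluid model, on the lifespan of a strong solution of (2).

We treat large entropy variations, ill-prepared data and a bounded domain together. To our knowledge this is the first such convergence theorem in dimension $N\ge2$.

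The starting point is the idea of Jiang and Masmoudi [JM] for the Boltzmann equation, which builds on [DGLM]. One tests the weak solution against approximate eigenfunctions of the *adjoint* problem, corrected by boundary layers, and finds damping on the time scale $\sqrt\varepsilon$. Two new difficulties arise for (1).

First, the entropy moves by $O(\sqrt\varepsilon)$ during that time, which shifts the acoustic phases by $O(1)$. The corresponding term is a product of two weakly convergent sequences. We identify its limit in Section 4.

Second, at later times the acoustic operator is rough and unknown, so its eigenfunctions cannot be used. We add a second family of test functions, carrying the *direct* boundary layer, to prove that all the energy lost by the waves is dissipated. After the initial layer an energy argument then suffices, and eigenvalue crossings play no role.

## 2. Results

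**Notation and domains.** We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, $(f,f')=\int_\Omega f\overline{f'}$, $d=\operatorname{dist}(\cdot,\partial\Omega)$, and $\nu$ for the outer normal. Dot products are bilinear, and $(\operatorname{div}G)_i=\sum_j\partial_jG_{ij}$. The space $L^2_{\rm sol}$ is the $L^2$ closure of the divergence-free fields in $C_c^\infty(\Omega)$.

Throughout, $\Omega$ is connected and of one of two types:

* $\partial\Omega$ is $C^\infty$, in which case we put $\Sigma=\emptyset$;
* $\Omega$ is convex, and $\partial\Omega$ is $C^\infty$ outside a closed set $\Sigma$ of zero surface measure.

**Weak solutions.** Fix $T_0<\infty$ and $0<a_*\le a^*$. A weak solution satisfies
$$0\le Z\in C_w([0,T_0];L^\gamma),\quad a\in C([0,T_0];L^2),\quad a_*\le a\le a^*,\quad u\in L^2(0,T_0;H^1_0).$$
It solves (1) weakly with its initial data. Test functions for the first two equations need not vanish on $\partial\Omega$. The equation for $Z$ also holds in the renormalized sense, for $C^1$ functions of $Z$ that are constant for large $Z$. Finally, for a.e. $t$,

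$$
\mathcal E_\varepsilon(t)+\int_0^tD(u,u)\le\mathcal E_\varepsilon^0,\qquad \mathcal E_\varepsilon=\int_\Omega\tfrac12\rho|u|^2+\varepsilon^{-2}H(Z),\tag{3}
$$

where $\mathcal E^0_\varepsilon$ is the energy of the data and

$$
H(Z)=\frac{Z^\gamma-1-\gamma(Z-1)}{\gamma(\gamma-1)},\qquad D(u,W)=\int_\Omega\mu\nabla u:\nabla\overline W+\eta\operatorname{div}u\operatorname{div}\overline W .
$$

Such solutions are constructed in smooth domains, for physical viscosities, in [M+, Theorems 2, 3 and Remark 1]. We do not discuss existence further. Our results apply to every weak solution.

**Data.** Let $0<\rho_0\in C^\infty(\overline\Omega)$ and $r_0,u_0\in L^2$, with $\int r_0=0$. We assume

$$
\begin{gathered}
\|a^0_\varepsilon-\rho_0\|_2=o(\sqrt\varepsilon),\qquad \mathcal E^0_\varepsilon\to\mathcal E^0:=\tfrac12\int\rho_0|u_0|^2+r_0^2,\\
(Z_\varepsilon^0-1)/\varepsilon\to r_0,\qquad \rho^0_\varepsilon u^0_\varepsilon\to\rho_0u_0\quad\text{in distributions}.
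\end{gathered}\tag{4}
$$

An example is $(Z,a,u)|_{t=0}=(1+\varepsilon r_0,\rho_0,u_0)$ with $r_0$ bounded. Let $v_0$ be the orthogonal projection of $u_0$ onto $L^2_{\rm sol}$ in $L^2(\rho_0\,dx)$, and put $e_0=\frac12\int\rho_0|v_0|^2$.

**Acoustic modes.** For each eigenfrequency $\lambda>0$, let $E_\lambda$ be the complex space of solutions of
$$-\operatorname{div}(\rho_0^{-1}\nabla\phi)=\lambda^2\phi,\qquad\partial_\nu\phi=0.$$
Put $w_\phi=i\nabla\phi/(\lambda\rho_0)$. Then $\operatorname{div}w_\phi=-i\lambda\phi$ and $\int\rho_0w_\phi\cdot\overline{w_{\phi'}}=(\phi,\phi')$. Define $B_\lambda^0\in E_\lambda$ by
$$2(B^0_\lambda,\phi)=\int r_0\bar\phi+\rho_0u_0\cdot\overline{w_\phi}\qquad(\phi\in E_\lambda).$$
Parseval's identity gives $\mathcal E^0=e_0+2\sum_\lambda\|B_\lambda^0\|_2^2$.

A nonzero $\phi\in E_\lambda$ is a *Schiffer mode* if $\nabla\phi=0$ on $\partial\Omega\setminus\Sigma$.

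**Theorem 1.** *Let $(Z_\varepsilon,a_\varepsilon,u_\varepsilon)$ be weak solutions with data (4). Suppose that $(\Omega,\rho_0)$ has no Schiffer mode, or more generally that $B_\lambda^0=0$ whenever $E_\lambda$ contains one.*

*(a) Let $N=2$. Every sequence $\varepsilon\to0$ has a subsequence along which, for all $0<t_0<T<T_0$,*
$$
\begin{gathered}
\rho_\varepsilon\to\rho\ \text{ in }L^\infty(0,T;L^1),\qquad (Z_\varepsilon-1)/\varepsilon\to0\ \text{ in }L^1((0,T)\times\Omega),\\
u_\varepsilon\to v\ \text{ in }L^2((0,T)\times\Omega)\text{ and in }L^2(t_0,T;H_0^1).
\end{gathered}\tag{5}
$$
*The limit is a weak solution of (2) with data $(\rho_0,v_0)$, and it satisfies the energy equality.*

*(b) Let $N=3$. Suppose that (2) has a solution $(R,V)$ with data $(\rho_0,v_0)$ such that $V\in W^{1,1}(0,T_0;L^q)\cap L^1(0,T_0;W^{2,q})$ for some $q>3$. Then (5) holds for the whole family, with $(\rho,v)=(R,V)$.*

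In smooth domains, the solution in (b) exists for some $T_0>0$ if $v_0$ has any positive fractional regularity in $L^q$. It exists for every $T_0$ if $v_0$ is also small [Da]. The acoustic part of the data need be neither small nor more regular than $L^2$.

We say that $\Omega$ has an *edge* if, near some $x_0\in\partial\Omega$, it equals $\{F_1>0,\ F_2>0\}$, where the $F_j$ are $C^1$, vanish at $x_0$, and have independent gradients there. Convex polygons, convex polyhedra and finite circular cylinders are examples.

**Theorem 2.** *(a) If $\Omega$ is convex and has an edge, there is no Schiffer mode for any $\rho_0$.*

*(b) For every $\Omega$, including the ball, the densities without Schiffer modes form a dense $G_\delta$ subset of the positive functions in $C^\infty(\overline\Omega)$.*

The main step is a description of the initial layer that needs no spectral hypothesis. On $E_\lambda$ define the Hermitian forms
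$$
\Gamma(B,\phi)=\int_{\partial\Omega}\sqrt{\lambda\mu\rho_0/2}\;w_B\cdot\overline{w_\phi},\qquad Q(B,\phi)=\int_\Omega(v_0\cdot\nabla\rho_0)\,w_B\cdot\overline{w_\phi}.
$$
Let $B_\lambda(s)\in E_\lambda$ solve

$$
2(B_\lambda',\phi)=-(1+i)\Gamma(B_\lambda,\phi)+i\lambda s\,Q(B_\lambda,\phi)\quad(\phi\in E_\lambda),\qquad B_\lambda(0)=B_\lambda^0 .\tag{6}
$$

In particular, $\frac{d}{ds}\|B_\lambda\|_2^2=-\Gamma(B_\lambda,B_\lambda)$.

**Theorem 3.** *For any weak solutions with data (4) and any $S>0$,*
$$
\limsup_{\varepsilon\to0}\ \operatorname*{ess\,sup}_{t>S\sqrt\varepsilon}\Big(\mathcal E_\varepsilon(t)+\int_{S\sqrt\varepsilon}^tD(u_\varepsilon,u_\varepsilon)\Big)\le e_0+2\sum_\lambda\|B_\lambda(S)\|_2^2 .\tag{7}
$$
*Moreover, in $L^2((0,S)\times\Omega)$,*
$$
(\sqrt{\rho_\varepsilon}\,u_\varepsilon)(\sqrt\varepsilon s)-\sqrt{\rho_0}\Big(v_0+2\operatorname{Re}\sum_\lambda e^{i\lambda s/\sqrt\varepsilon}w_{B_\lambda(s)}\Big)\to0 .\tag{8}
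$$

If $v_0=0$, a Schiffer mode is a stationary solution of (6), so it survives the initial layer. We make no claim about the later evolution of such modes, about three-dimensional flow beyond the lifespan of $(R,V)$, or about the periodic problem.

## 3. Preliminaries

We use the following standard facts on bounded Lipschitz domains (see [Ga, Gr]).

* Hardy's inequality $\|u/d\|_2\le C\|\nabla u\|_2$ holds on $H_0^1$.
* The Bogovskii operator is a right inverse of the divergence. It is bounded from mean-zero $L^p$ to $W_0^{1,p}$ for $1<p<\infty$.
* A distribution whose gradient lies in $W^{-1,p}$ belongs to $L^p$, for $1<p<\infty$.

In a smooth or convex domain, a solution of $\Delta\phi=f$, $\partial_\nu\phi=0$ lies in $H^2$ if $f\in L^2$ [Gr], and is Lipschitz if $f\in L^q$ with $q>N$ [Ma]. Apply these in turn with $f=\nabla\log\rho_0\cdot\nabla\phi-\lambda^2\rho_0\phi$. Together with local elliptic estimates, this gives

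$$
w_\phi\in H^1(\Omega)\cap C^\infty(\overline\Omega\setminus\Sigma),\qquad |w_\phi|+d|\nabla w_\phi|\le C .\tag{9}
$$

### Energy bounds

Let $\alpha=\min(\gamma,2)$ and $r=(Z-1)/\varepsilon$. Since $H(Z)\ge c\min(|Z-1|^2,|Z-1|^\alpha)$, (3) gives

$$
\|r\|_\alpha+\|\sqrt Zu\|_2\le C,\qquad |\{|Z-1|>\tfrac12\}|\le C\varepsilon^2,\qquad\int_0^{T_0}\|\nabla u\|_2^2\,dt\le C.\tag{10}
$$

Since $\alpha>N/2$, we can fix $p\in[6,\infty)$ so large that

$$
\|f|u|^2\|_{p'}\le C\|f\|_\alpha\|u\|_{H^1}^2 .\tag{11}
$$

The momentum equation admits test functions $\theta(t)W(x)$ with $\theta\in C_c^\infty([0,T_0))$ and $W\in W^{1,p}_0$. Indeed, by (11) the equation shows that $\nabla\int\theta Z^\gamma dt\in W^{-1,p'}$. Hence $\int\theta Z^\gamma dt\in L^{p'}$, and we conclude by density.

Fix a smooth nondecreasing $\beta$ with $\beta(Z)=Z$ on $[0,2]$ and $\beta$ constant for large $Z$. Apply the DiPerna–Lions commutator lemma [DL] to the bounded functions $\beta(Z)$ and $a$. For smooth $F(x,a)$ it gives

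$$
\frac d{dt}\int\beta(Z)F(x,a)=\int\beta(Z)\,u\cdot(\nabla_xF)(x,a)+\int\big(\beta(Z)-Z\beta'(Z)\big)F\operatorname{div}u .\tag{12}
$$

The last integrand is supported in $\{Z>2\}$, so its integral is $O(\varepsilon\|\nabla u\|_2)$.

### Two smoothing operators

For $f\in H^1(\Omega)$, let $f_\ell$ be the mollification at scale $\ell$ of its Stein extension. Then $\|f_\ell\|_q\le C\|f\|_q$ for all $q$, and

$$
\ell^{-1}\|f-f_\ell\|_2+\ell^{1/2}\|f_\ell\|_\infty+\ell^{3/2}\|\nabla f_\ell\|_\infty\le C\|f\|_{H^1}.\tag{13}
$$

For vector fields we use a shrinking mollifier, as in [EG]. Choose $X\in C_c^\infty(\mathbb R^N;\mathbb R^N)$ as follows. In the smooth case, $X=\nu$ on $\partial\Omega$. In the convex case, $X=x-x_*$ near $\overline\Omega$, for some $x_*\in\Omega$. Put $\Phi_\ell=\mathrm{id}+\ell X$. There is $c>0$ such that $\Phi_\ell^{-1}(\overline\Omega)\subset\{x\in\Omega:d\ge2c\ell\}$ for small $\ell$.

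Extend $z$ by zero and set
$$J_\ell z=\omega_{c\ell}*\big(\det\nabla\Phi_\ell\,(\nabla\Phi_\ell)^{-1}\,z\circ\Phi_\ell\big),$$
where $\omega_{c\ell}$ is an even mollifier supported in the ball of radius $c\ell$. By Piola's identity, $J_\ell$ maps $L^2_{\rm sol}$ to divergence-free fields in $C_c^\infty(\Omega)$. For $k=0,1$ and $f\in H_0^1$,

$$
\|\nabla^kJ_\ell z\|_2+\ell^{3/2}\|\nabla^kJ_\ell z\|_\infty\le C\ell^{-k}\|z\|_2,\qquad \Big|\int f\cdot(z-J_\ell z)\Big|\le C\ell\|f\|_{H^1}\|z\|_2 .\tag{14}
$$

The last bound holds because $J_\ell^*f=\big((\nabla\Phi_\ell)^{-T}(\omega_{c\ell}*f)\big)\circ\Phi_\ell^{-1}$ differs from $f$ by $O(\ell\|f\|_{H^1})$ in $L^2$.

### The initial layer

Until the end of Section 5, put $h=\sqrt\varepsilon$ and use the time variable $s=t/h\in[0,S+1]$. Constants may depend on $S$. With $m=aZu$ and $\pi=(\gamma-1)\varepsilon^{-2}H(Z)$, the equations become

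$$
\begin{gathered}
\partial_sr+h^{-1}\operatorname{div}(Zu)=0,\\
\partial_sm+h^{-1}\nabla r=h\big(\mu\Delta u+\eta\nabla\operatorname{div}u-\operatorname{div}(m\otimes u)-\nabla\pi\big).
\end{gathered}\tag{15}
$$

The function $g(s)=1+h^{1/2}\|\nabla u(s)\|_2$ is bounded in $L^2(0,S+1)$. By (10) and Sobolev's inequality,

$$
\|u\|_2\le Cg,\quad\|u\|_{H^1}\le Ch^{-1/2}g,\quad\|(Z-1)u\|_1\le Ch^{3/2}g,\quad\|m\otimes u\|_1+\|\pi\|_1\le C.\tag{16}
$$

Put $\sigma=(a-\rho_0)/h$ and $\sigma_*=-s\,v_0\cdot\nabla\rho_0$. For $f\in C^1(\overline\Omega)$, the transport equation reads

$$
\frac d{ds}\int\sigma f=h\int\sigma\operatorname{div}(fu)-\int f\,u\cdot\nabla\rho_0 .\tag{17}
$$

**Lemma 4.** *(i) $\|\sigma(s)\|_2\le C$ and $\|m-\rho_0u\|_1\le Chg$.*

*(ii) $u\rightharpoonup v_0$ in $L^2((0,S)\times\Omega)$, and $\sigma(s)\rightharpoonup\sigma_*(s)$ in $L^2$ for every $s\le S$.*

*(iii) Fix $\lambda$. Every sequence $h\to0$ has a subsequence along which $e^{-i\lambda s/h}(r,u)\rightharpoonup(B,w_B)$ in $L^\alpha\times L^2$, for some $B\in L^\infty(0,S;E_\lambda)$.*

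*Proof.* (i) Let $Y$ be the supremum of $\int\beta(Z)(a-\rho_0)^2$ over $t\le(S+1)h$. By (4), (10) and (12), $Y\le Ch^2+ChY^{1/2}$. Hence $Y\le Ch^2$. Since $\beta(Z)\ge\frac12$ outside a set of measure $Ch^4$, this bounds $\sigma$. The second bound follows from $m-\rho_0u=h\sigma u+a(Z-1)u$.

(ii) By the first equation of (15), any weak limit of $u$ takes values in $L^2_{\rm sol}$. By the second, $\int m(s)\cdot z\to\int\rho_0u_0\cdot z$ for divergence-free $z\in C_c^\infty(\Omega)$. So the limit is $v_0$. Now integrate (17), using $\sigma(0)\to0$. The first term on its right is $O(h^{1/2}g)$.

(iii) Let $(B,U)$ be a weak limit. Multiply (15) by $he^{-i\lambda s/h}$ and pass to the limit. This gives $i\lambda\rho_0U+\nabla B=0$ and $i\lambda\int Bf=\int U\cdot\nabla f$ for $f\in C^1(\overline\Omega)$. Thus $B(s)\in E_\lambda$ and $U=w_B$. ∎

## 4. The interaction of sound and entropy

We have no uniform spatial regularity for $\sigma$ or $u$ in the layer. Nevertheless, the resonant part of their product converges.

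**Lemma 5.** *Let $\psi\in C_c^\infty([0,S))$, $\lambda>0$, and let $w$ satisfy $|w|+d|\nabla w|\le C$. Then*
$$\int_0^S\!\!\int_\Omega\psi\,e^{-i\lambda s/h}(\sigma-\sigma_*)\,u\cdot w\to0 .$$

*Proof.* Put $\xi=\psi(\sigma-\sigma_*)$, $\ell=h^{3/5}$ and $\tau=2\pi h/\lambda$. Define averages over one period:
$$\widetilde f(s)=\frac1\tau\int_s^{s+\tau}e^{-i\lambda s'/h}f(s')\,ds',\qquad\widehat g(s)=\frac1\tau\int_s^{s+\tau}g .$$
Then $\widehat g$ is bounded in $L^2(0,S)$, and $\|\widetilde u\|_{H^1}\le Ch^{-1/2}\widehat g$.

*Step 1: freezing $\xi$ over a period.* For $f\in H^1$, (13), (16) and (17) give
$$\Big|\frac d{ds}\int\sigma f_\ell\Big|\le Cg\,(h\ell^{-3/2}+h^{1/2}\ell^{-1/2}+1)\|f\|_{H^1}\le Cg\|f\|_{H^1}.$$
Since $\sigma$ is bounded in $L^2$, it follows that
$$\Big|\int(\xi(s')-\xi(s))f\Big|\le C\ell\,\widehat g(s)\|f\|_{H^1}\qquad(s\le s'\le s+\tau).$$

Take $f=e^{-i\lambda s'/h}u(s')\cdot w$. By Hardy's inequality, $\|f\|_{H^1}\le Ch^{-1/2}g(s')$. Average in $s'$ and integrate in $s$. We find that the integral in the lemma differs from $\int_0^S\!\int\xi\,\widetilde u\cdot w$ by at most
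$$Ch^{1/10}\int_0^S\widehat g^{\,2}+C\int_0^\tau g,$$
which tends to zero.

Now fix $s$ and write $\xi(s)w=\rho_0z+\nabla P$, with $z\in L^2_{\rm sol}$ and $\int P=0$. Then $\|z\|_2+\|P\|_{H^1}\le C$. Since $\xi(s)\rightharpoonup0$, Rellich's theorem gives $\|P(s)\|_{\alpha'}\to0$ for each $s$.

*Step 2: the solenoidal part.* By (14) and Lemma 4(i),
$$\Big|\int\rho_0\widetilde u\cdot z-\int\widetilde m\cdot J_\ell z\Big|\le C(\ell h^{-1/2}+h\ell^{-3/2})\widehat g\le Ch^{1/10}\widehat g .$$
Test (15) with the divergence-free field $J_\ell z$:
$$\Big|\frac d{ds'}\int m(s')\cdot J_\ell z\Big|\le Ch\,(h^{-1/2}\ell^{-1}g+\ell^{-5/2})\le Ch^{-1/2}g .$$
The exponential has mean zero over a period. Therefore $|\int\widetilde m\cdot J_\ell z|\le Ch^{1/2}\widehat g$.

*Step 3: the gradient part.* Integrate the term containing $P-P_\ell$ by parts. Then (13) and (16) give
$$\Big|\int\widetilde u\cdot\nabla P-\int\widetilde{Zu}\cdot\nabla P_\ell\Big|\le C(\ell h^{-1/2}+h^{3/2}\ell^{-3/2})\widehat g\le Ch^{1/10}\widehat g .$$
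By (15), $\int(Zu)(s')\cdot\nabla P_\ell=h\frac d{ds'}\int r(s')P_\ell$. An integration by parts in $s'$ yields
$$\Big|\int\widetilde{Zu}\cdot\nabla P_\ell\Big|\le C\sup_{s'}\|r(s')\|_\alpha\,\|P\|_{\alpha'} .$$

Altogether $|\int\xi\,\widetilde u\cdot w|\le Ch^{1/10}\widehat g+C\|P(s)\|_{\alpha'}$. Integrate in $s$ and use dominated convergence. ∎

## 5. Proof of Theorem 3

### Direct and adjoint boundary layers

Fix $\lambda$, $\phi\in E_\lambda$ and $\delta\in(0,1)$, and put $w=w_\phi$. We always let $h\to0$ before $\delta\to0$. The constants in $O(\delta)$ and those written $C_0$ are independent of $\delta$. Other constants may depend on it.

Choose a smooth $\chi$ with $0\le\chi\le1$ and $\chi=1$ near $\Sigma$, such that $\partial\Omega\cap\operatorname{supp}\chi$ has surface measure at most $\delta^2$. Let $b\in W_0^{1,p}\subset C^{1/2}(\overline\Omega)$ be the Bogovskii solution of $\operatorname{div}b=\operatorname{div}(\chi w)$. Put
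$$z=\chi w-b\in L^2_{\rm sol}\cap H^1\cap L^\infty .$$
In a smooth domain take $\chi=0$, so that $b=z=0$.

Let $\vartheta$ be a cutoff equal to 1 near $\partial\Omega\cap\operatorname{supp}(1-\chi)$ and supported where $d$ is smooth. Define
$$G=\vartheta(1-\chi)(w\otimes\nabla d-\nabla d\otimes w),\qquad\kappa=\kappa_\pm=(1\pm i)\sqrt{\lambda\rho_0/(2\mu)} .$$
The matrix $G$ is antisymmetric and smooth on $\overline\Omega$, and $G\nabla d=(1-\chi)w$ on $\partial\Omega$. Also $\mu\kappa_\pm^2=\pm i\lambda\rho_0$.

Our test fields, which depend linearly on $\phi$, are
$$
W=W^\pm[\phi]=w-z+J_hz-h\operatorname{div}\Big(\frac{1-e^{-\kappa d/h}}{\kappa}\,G\Big).
$$
The sign $-$ gives the adjoint layer, and the sign $+$ gives the direct layer. With $L=e^{-\kappa d/h}G\nabla d$, we have

$$
h\operatorname{div}\Big(\frac{1-e^{-\kappa d/h}}{\kappa}G\Big)=L+h\operatorname{div}\frac G\kappa+e^{-\kappa d/h}\Big(d\,\frac{G\nabla\kappa}{\kappa}-h\operatorname{div}\frac G\kappa\Big).\tag{18}
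$$

The last term is $O(he^{-cd/h})$ and has bounded gradient.

**Lemma 6.** *We have $W\in W_0^{1,p}$, $\operatorname{div}W=-i\lambda\phi$, and*
$$|W-w|+h|\nabla(W-b)|\le C\big(\min(1,h/d)+h^{1/2}\big).\tag{19}$$
*Moreover,*
$$w-W=L+hf_h+k_h,\qquad\nabla W=-\nabla L+k_h'+O_{L^2}(1).\tag{20}$$
*Here $f_h\to\operatorname{div}\mathbb G$ in $L^2$, where $\mathbb G=G/\kappa-z\otimes X+X\otimes z$. The terms $k_h,k_h'$ are supported in a strip $\{d\le Mh\}$, with $M$ independent of $\delta$, and*
$$\limsup_{h\to0}\big(h^{-1/2}\|k_h\|_2+h^{1/2}\|k_h'\|_2\big)\le C_0\delta.\tag{21}$$

*Proof.* The right side of (18) and $w-z=(1-\chi)w+b$ have the same trace, so $W\in W^{1,p}_0$. The formula for $\operatorname{div}W$ follows from the antisymmetry of $G$. In view of (18), it remains to study $J_hz$.

Choose $M$ so that $J_hz(x)$ depends only on the values of $z$ within distance $Mh/2$ of $x$. If $d(x)>Mh$, the oscillation of $z$ on that ball is at most $C(h/d(x)+h^{1/2})$, by (9). This gives (19) outside the strip. Inside it, (19) follows from the boundedness of $z$.

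Outside the strip, we may replace $z$ by an $H^1(\mathbb R^N)$ extension without changing $J_hz$. On $\mathbb R^N$, the operators $J_h:H^1\to H^1$ and $(J_h-I)/h:H^1\to L^2$ are uniformly bounded. Taylor expansion for smooth fields, followed by density, gives
$$(J_hz-z)/h\to X\cdot\nabla z+z\operatorname{div}X-z\cdot\nabla X\quad\text{in }L^2 .$$
In $\Omega$ this limit equals $\operatorname{div}(z\otimes X-X\otimes z)$. So (20) holds, with $k_h$ and $k_h'$ the restrictions of $z-J_hz$ and $\nabla J_hz$ to the strip.

Finally, $|b|\le Cd^{1/2}$. In the strip we therefore have
$$|k_h|+h|k_h'|\le C_0\mathbf 1_{\{\operatorname{dist}(x,\operatorname{supp}\chi)\le Mh\}}+Ch^{1/2}.$$
Since $\partial\Omega$ is Lipschitz, the part of the strip where the indicator is nonzero has volume at most $C_0h(\delta^2+o(1))$. This proves (21). ∎

### The amplitude equation

Let $y(s)=\int r\bar\phi+m\cdot\overline W$. Use (15) together with $\nabla\bar\phi=i\lambda\rho_0\bar w$ and $\operatorname{div}\overline W=i\lambda\bar\phi$. We obtain $y'-i\lambda y/h=I_1+I_2+I_3+I_4$, where

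$$
\begin{gathered}
I_1=\frac{i\lambda}h\int\rho_0u\cdot(\bar w-\overline W),\qquad I_2=-hD(u,W),\qquad I_3=-i\lambda\int\sigma u\cdot\overline W,\\
I_4=\frac{i\lambda}h\int(Z-1)u\cdot(\rho_0\bar w-a\overline W)+h\int\big(m\otimes u:\nabla\overline W+\pi\operatorname{div}\overline W\big).
\end{gathered}
$$

Take a subsequence as in Lemma 4(iii). For complex $\psi\in C_c^\infty([0,S))$, write $\langle I\rangle=\int_0^S\psi e^{-i\lambda s/h}I\,ds$. By (4), (19) and Lemma 4,
$$\langle y'-i\lambda y/h\rangle\to\mathcal A:=-2\int_0^S\psi'(B,\phi)\,ds-2\psi(0)(B^0_\lambda,\phi).$$

*The term $I_4$.* Its first integral is $O(h^{1/2}g)$ by (16), and the pressure term is $O(h)$. For the convective term use $aZ\le a^*(1+|Z-1|)$.

By (11) and $h\|\nabla W\|_p\le C$, the part containing $|Z-1|$ is $O(hg^2)$. By (19), the other part is at most
$$Ch\|u\|_2\|u/d\|_2+Ch^{1/2}\|u\|_2^2+Ch\|u\|_2\|u\|_6\|\nabla b\|_3\le Ch^{1/2}g^2 .$$
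Thus $\langle I_4\rangle\to0$.

*The term $I_3$.* By (19) and Hardy's inequality, replacing $W$ by $w$ costs $O(h^{1/2}g)$. Lemma 5 then lets us replace $\sigma$ by $\sigma_*$. Hence
$$\langle I_3\rangle\to i\lambda\int\psi\,s\,Q(B,\phi)\,ds.$$

*The terms $I_1$ and $I_2$.* By (21) and Hardy's inequality, $k_h$ and $k_h'$ contribute $(O(\delta)+o(1))g$. Put $\Lambda=i\lambda h^{-1}\int\rho_0u\cdot\overline L$. Since
$$\Delta L=h^{-2}\kappa^2L+O(h^{-1}e^{-cd/h})$$
and $u\in H_0^1$, integration by parts gives
$$I_2=\pm\Lambda+(O(\delta)+o(1))g .$$
Directly from (20),
$$I_1=\Lambda+i\lambda\int\rho_0u\cdot\overline{f_h}+(O(\delta)+o(1))g .$$

Lemma 4(iii) and the strong convergence of $f_h$ give the limit of the middle term. To evaluate it, note that $\mathbb G\in H^1$ is antisymmetric, $B(s)\in H^2$, and $z$ has trace $\chi w$. Therefore
$$
\begin{aligned}
i\lambda\int\rho_0w_B\cdot\operatorname{div}\overline{\mathbb G}
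&=-\int_{\partial\Omega}\nabla B\cdot\overline{\mathbb G}\nu\\
&=-\int_{\partial\Omega}\frac{i\lambda\rho_0}{\overline{\kappa_\pm}}\,w_B\cdot\bar w+O(\delta)=(\pm1-i)\Gamma(B,\phi)+O(\delta).
\end{aligned}
$$

Collecting the terms, we arrive at

$$
\mathcal A=\int_0^S\psi\big[(\pm1-i)\Gamma(B,\phi)+i\lambda sQ(B,\phi)\big]ds-(1\pm1)\big\langle hD(u,W^\pm[\phi])\big\rangle+O(\delta)+o(1).\tag{22}
$$

Take the sign $-$ and let $\delta\to0$. The result is the weak form of (6). Hence $B=B_\lambda$, and no subsequence is needed. Subtracting the two versions of (22) gives

$$
\big\langle hD(u,W^+[\phi])\big\rangle=\int_0^S\psi\,\Gamma(B_\lambda,\phi)\,ds+O(\delta)+o(1).\tag{23}
$$

### The lost energy is dissipated

Integration in the normal variable shows that
$$h\mu\|\nabla L\|_2^2\to\int_{\partial\Omega}\frac{\mu|\kappa|^2}{2\operatorname{Re}\kappa}(1-\chi)^2|w|^2 .$$
With (20) and (21), this gives

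$$
hD(W^+[\phi],W^+[\phi])=\Gamma(\phi,\phi)+O(\delta)+o(1).\tag{24}
$$

Take a finite set $\mathcal F$ of frequencies and $\psi\in C_c^\infty(0,S)$ with $0\le\psi\le1$. Set
$$U=2\psi\operatorname{Re}\sum_{\lambda\in\mathcal F}e^{i\lambda s/h}\,W^+[B_\lambda(s)] .$$
Multiply the inequality $D(u,u)\ge2D(u,U)-D(U,U)$ by $h$ and integrate in $s$. Expand each $B_\lambda(s)$ in a basis of $E_\lambda$; the coefficients are smooth in $s$.

The term $D(u,U)$ is then given by (23). In $D(U,U)$, the nonoscillating terms are given by (24). Each remaining term is a constant, bounded in $h$, times a fixed smooth function of $s$ times $e^{i\omega s/h}$ with $\omega\ne0$. Its integral tends to zero. Letting $h\to0$ and then $\delta\to0$, we get
$$\liminf h\int_0^SD(u,u)\,ds\ge2\sum_{\lambda\in\mathcal F}\int_0^S(2\psi-\psi^2)\,\Gamma(B_\lambda,B_\lambda)\,ds .$$

Let $\psi\uparrow1$ and let $\mathcal F$ exhaust the spectrum. In the original time variable,
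$$\liminf\int_0^{Sh}D(u,u)\,dt\ge2\sum_\lambda\big(\|B_\lambda^0\|_2^2-\|B_\lambda(S)\|_2^2\big).$$
Together with (3) and Parseval's identity, this proves (7).

To prove (8), put
$$\mathcal U=(r\mathbf 1_{\{|r|\le1/h\}},\sqrt{aZ}\,u),\qquad\mathcal U_*=(0,\sqrt{\rho_0}\,v_0)+2\operatorname{Re}\sum_\lambda e^{i\lambda s/h}(B_\lambda,\sqrt{\rho_0}\,w_{B_\lambda}).$$
The series is orthogonal, its tails are uniformly small, and $\frac12\|\mathcal U_*(s)\|_2^2=e_0+2\sum\|B_\lambda(s)\|_2^2$.

Taylor expansion of $H$ gives $\frac12\|\mathcal U\|_2^2\le(1+Ch)\mathcal E_\varepsilon$. So (7) and Fatou's lemma give $\limsup\iint|\mathcal U|^2\le\iint|\mathcal U_*|^2$. Also $\mathcal U-(r,\sqrt{\rho_0}u)\to0$ in $L^1$, so Lemma 4 gives $\iint\mathcal U\cdot\mathcal U_*\to\iint|\mathcal U_*|^2$. Hence $\mathcal U-\mathcal U_*\to0$ in $L^2$. ∎

## 6. Proof of Theorem 1

If $E_\lambda$ contains no Schiffer mode, then $\Gamma$ is positive definite on it, and $B_\lambda(S)\to0$ as $S\to\infty$. For the other frequencies $B_\lambda\equiv0$ by hypothesis. By dominated convergence, (7) implies that for every $t_0>0$,

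$$
\limsup_{\varepsilon\to0}\ \operatorname*{ess\,sup}_{t>t_0}\Big(\mathcal E_\varepsilon(t)+\mu\int_{t_0}^t\|\nabla u_\varepsilon\|_2^2\Big)\le e_0 .\tag{25}
$$

We return to the time $t$ and extract subsequences freely. We have $u_\varepsilon\rightharpoonup v$ in $L^2(0,T_0;H_0^1)$, with $\operatorname{div}v=0$.

### The density

Apply (12) with $F=f(x)a^k$, for $k=1,2$. It shows that $\beta(Z_\varepsilon)a_\varepsilon^k$ converges to some $\rho^{(k)}$ in $C_w([0,T_0];L^2)$, and hence strongly in $L^2(0,T_0;H^{-1})$. Its product with $u_\varepsilon$ therefore passes to the limit. Since $\|\beta(Z_\varepsilon)-1\|_2\le C\varepsilon$, the functions $a_\varepsilon^k$ have the same limits.

Thus $\rho^{(k)}$ is transported by $v$, with initial value $\rho_0^k$. Bounded solutions of this transport equation are unique, renormalized and continuous in $L^2$ [DL]. Writing $\rho=\rho^{(1)}$, we get $\rho^{(2)}=\rho^2$. Hence $a_\varepsilon\to\rho$ in $C([0,T_0];L^2)$, and $\rho_\varepsilon\to\rho$ in $L^\infty(0,T_0;L^\alpha)$.

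### The defects

By (11), $(\rho_\varepsilon-\rho)|u_\varepsilon|^2\to0$ in $L^1$. Also $\rho_\varepsilon|u_\varepsilon|^2$ is bounded in $L^\infty_tL^1_x\cap L^1_tL^{p'}_x$, so it is equi-integrable. We may therefore define weak $L^1$ limits
$$\rho(u_\varepsilon-v)\otimes(u_\varepsilon-v)\rightharpoonup\mathcal R,\qquad\int_\Omega\tfrac12\rho|u_\varepsilon-v|^2+\varepsilon^{-2}H(Z_\varepsilon)\rightharpoonup\mathcal K(t).$$
With $e(t)=\frac12\int\rho|v|^2$, we have $\mathcal E_\varepsilon\rightharpoonup e+\mathcal K$. In particular $e$ and $\mathcal K$ are bounded, and $\|\mathcal R(t)\|_1\le C\mathcal K(t)$.

Let $\mathfrak m$ be the weak limit of the measures $\mu\|\nabla(u_\varepsilon-v)\|_2^2\,dt$. Put $\mathcal M(t)=\mathfrak m((0,t))$, which excludes any atom at $t=0$. Letting $\varepsilon\to0$ and then $t_0\to0$ in (25), we get

$$
e(t)+\mathcal K(t)+\mathcal M(t)+\mu\int_0^t\|\nabla v\|_2^2\le e_0\qquad\text{for a.e. }t.\tag{26}
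$$

Against divergence-free test fields, the limit momentum equation is

$$
\partial_t(\rho v)+\operatorname{div}\mathbb F=0,\qquad\mathbb F=\rho v\otimes v+\mathcal R-\mu\nabla v,\qquad(\rho v)|_{t=0}=\rho_0v_0 .\tag{27}
$$

If $\mathcal K=\mathcal M=0$, then (5) holds and $(\rho,v)$ solves (2). We now prove that both vanish.

### Two dimensions

Ladyzhenskaya's inequality $\|f\|_4^2\le C\|f\|_2\|\nabla f\|_2$, applied to $u_\varepsilon-v$, gives

$$
\Big|\int_0^t\!\!\int\mathcal R:\Psi\Big|\le C\mathcal M(t)^{1/2}\Big(\int_0^t\mathcal K\|\Psi\|_2^2\Big)^{1/2}\tag{28}
$$

for $\Psi\in C_c((0,t)\times\Omega)$. Hence $\mathcal R\in L^2_{t,x}$, and (28) extends to $\Psi\in L^2_{t,x}$. Since $v\in L^4_{t,x}$, we also have $\mathbb F\in L^2_{t,x}$.

Let a superscript $+$ denote evaluation at time $t+\tau$. We have the identity
$$e^+-e=\int(\rho^+v^+-\rho v)\cdot\frac{v+v^+}2-\frac12\int(\rho^+-\rho)\,v\cdot v^+ .$$
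By (27) and the transport equation, it becomes
$$\frac{e^+-e}\tau=\int\Big(\frac1\tau\int_t^{t+\tau}\mathbb F\Big):\nabla\frac{v+v^+}2-\frac12\int\Big(\frac1\tau\int_t^{t+\tau}\rho v\Big)\cdot\nabla(v\cdot v^+).$$
The right side converges in $L^1_t$ as $\tau\to0$. So $e$ has an absolutely continuous representative, and
$$e'=\int\mathcal R:\nabla v-\mu\|\nabla v\|_2^2 .$$

For divergence-free $z\in C_c^\infty(\Omega)$ we have $e(t)\ge\int\rho v\cdot z-\frac12\int\rho|z|^2$. Letting $t\to0$ and then $z\to v_0$ shows that $e(0+)\ge e_0$. Now (26) and (28) give
$$\mathcal K(t)+\mathcal M(t)\le-\int_0^t\!\!\int\mathcal R:\nabla v\le\tfrac12\mathcal M(t)+C\int_0^t\mathcal K\|\nabla v\|_2^2 .$$
By Gronwall's lemma, $\mathcal K=\mathcal M=0$. Then (26) forces $e(0+)=e_0$, which gives the energy equality. This proves (a).

### Three dimensions

We use the classical weak–strong argument (cf. [Li]), keeping track of the defects. The hypothesis gives $\nabla V\in L^1_tL^\infty_x\cap L^2_{t,x}$ and $\dot V:=\partial_tV+V\cdot\nabla V\in L^1_tL^3_x$. In particular $\nabla R$ is bounded.

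We may test (27) with $V$. To justify this, use $J_\ell V$, smoothed in time. Its gradient is bounded by $C\|V(t)\|_{W^{1,\infty}}$ and converges to $\nabla V$ almost everywhere and in $L^2$. Also test the equation for $\rho$ with $|V|^2/2$, and the equation for $V$ with $v-V$. Set
$$Y(t)=\tfrac12\int\rho|v-V|^2+\mathcal K(t)+\mathcal M(t)+\mu\int_0^t\|\nabla(v-V)\|_2^2 .$$
Combining the three identities with (26), we get
$$Y(t)\le-\int_0^t\!\!\int\Big[(\rho-R)\dot V\cdot(v-V)+\big(\rho(v-V)\otimes(v-V)+\mathcal R\big):\nabla V\Big].$$

Since $(\partial_t+v\cdot\nabla)(\rho-R)=-(v-V)\cdot\nabla R$, we have
$$\|(\rho-R)(t)\|_6\le C\int_0^t\|v-V\|_6\le CY(t)^{1/2}.$$
Therefore $Y(t)\le C\int_0^t(\|\dot V\|_3+\|\nabla V\|_\infty)Y$, and so $Y=0$. The limit is $(R,V)$ for every subsequence, which proves (b). ∎

## 7. Proof of Theorem 2

Fix a connected open patch $\mathcal P\subset\partial\Omega\setminus\Sigma$. A Schiffer mode is constant on $\mathcal P$, and this constant is nonzero. Otherwise its extension by zero across $\mathcal P$ would contradict unique continuation, as in the dissipativity argument of [JM].

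Consequently, the Schiffer modes in each $E_\lambda$ span a space of dimension at most one. We may take them to be real.

**(a)** We use a blow-up argument from free boundary theory; compare [Wi] for constant density. Let $\phi$ be a Schiffer mode, so that $\nabla\phi\in H_0^1$. Its extension by zero is curl-free, and the exterior of $\Omega$ is connected. So the extension equals $\nabla\Psi$, where $\Psi\in H^2(\mathbb R^N)$ vanishes outside $\Omega$. In $\Omega$ we have $\Psi=\phi-c$ with $c\ne0$, and
$$\Delta\Psi=f\mathbf 1_\Omega,\qquad f=\nabla\log\rho_0\cdot\nabla\phi-\lambda^2\rho_0\phi\in L^\infty .$$

By Calderón–Zygmund theory, $\nabla^2\Psi\in\mathrm{BMO}$ and $\Psi\in C^1$. Thus $f$ is continuous on $\overline\Omega$. At the edge point $x_0$, its value is $f_0=-\lambda^2\rho_0(x_0)c\ne0$.

By convexity, $\nabla^2\Psi$ vanishes on half of every ball centred at $x_0$. The BMO bound therefore controls its mean square on all these balls. By Poincaré's inequality, the rescalings $t^{-2}\Psi(x_0+tx)$ are bounded in $H^2_{\rm loc}$.

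Let $\Psi_0$ be a weak limit as $t\to0$, and let $n_j$ be the unit vector along $\nabla F_j(x_0)$. Then $\Psi_0$ vanishes outside the wedge $K=\{x\cdot n_1>0,\ x\cdot n_2>0\}$, and $\Delta\Psi_0=f_0\mathbf 1_K$.

On the half-space $\{x\cdot n_2>0\}$, the function $\Psi_0-\frac{f_0}2(x\cdot n_1)_+^2$ is harmonic and vanishes on an open set. So it vanishes on the whole half-space. Exchanging the indices, we get $(x\cdot n_1)^2=(x\cdot n_2)^2$ on $K$. This contradicts the independence of $n_1$ and $n_2$.

**(b)** Write $A=1/\rho_0$. Let $\mathcal O_n$ be the set of positive $A\in C^\infty(\overline\Omega)$ having no Schiffer mode with $\lambda\le n$. By Baire's theorem, it suffices to show that each $\mathcal O_n$ is open and dense.

*Openness.* Suppose that $A_j\to A$ and that $A_j$ has an $L^2$-normalized Schiffer mode $\phi_j$ with $\lambda_j\le n$. A subsequence converges weakly in $H^1$ to a normalized eigenfunction for $A$. It has mean zero, so its frequency lies in $(0,n]$. Its trace is locally constant on $\partial\Omega\setminus\Sigma$, so it is a Schiffer mode. Thus the complement of $\mathcal O_n$ is closed.

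*Density.* Fix $A$. Up to sign, it has finitely many real normalized Schiffer modes $\phi$ with $\lambda\le n$. For each of them, choose a real $0\ne\theta\in C_c^\infty(\mathcal P)$ orthogonal in $L^2(\partial\Omega)$ to the constants and to the traces of $E_\lambda$. The Fredholm alternative gives a real $\Xi\in H^1$, orthogonal to $E_\lambda$ in $L^2$, such that

$$
\int A\nabla\Xi\cdot\nabla f-\lambda^2\,\Xi f=\int_{\partial\Omega}\theta f\qquad(f\in H^1).\tag{29}
$$

This function is smooth up to $\mathcal P$. On $\mathcal P$ we have $\partial_\nu^2\phi=-\lambda^2\phi/A\ne0$ and $\partial_\nu\Xi=\theta/A$. Hence
$$\nabla\phi\cdot\nabla\Xi=-d\,\partial_\nu^2\phi\,\partial_\nu\Xi+O(d^2)$$
is not identically zero. We can therefore choose one $\zeta\in C_c^\infty(\Omega)$ with $\int\zeta\nabla\phi\cdot\nabla\Xi\ne0$ for all these finitely many pairs $(\phi,\Xi)$.

We claim that $A+t\zeta\in\mathcal O_n$ for all small $t>0$. If not, there are $t_j\downarrow0$ and real normalized Schiffer modes $\phi_j$ for $A+t_j\zeta$, with $\lambda_j\le n$. As above, after extraction and a choice of signs, $\phi_j\rightharpoonup\phi$ and $\lambda_j\to\lambda$ for one of our modes. The min–max principle gives $|\lambda_j^2-\lambda^2|\le Ct_j$.

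Since $\phi_j$ is constant on $\mathcal P$, we have $\int_{\partial\Omega}\theta\phi_j=0$. Test the equation for $\phi_j$ with $\Xi$, and subtract (29) with $f=\phi_j$:
$$t_j\int\zeta\nabla\phi_j\cdot\nabla\Xi=(\lambda_j^2-\lambda^2)\int\phi_j\Xi=o(t_j).$$
Thus $\int\zeta\nabla\phi\cdot\nabla\Xi=0$, a contradiction. ∎
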